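\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title[The boundary of hyperbolic first passage percolation]{The Boundary of First Passage Percolation in the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
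We prove that the horofunction boundary of first passage percolation on a lattice in the hyperbolic plane is the circle at infinity. That is, almost surely, the Busemann limit exists in all directions at once and is continuous in the direction. The weights may have any non-atomic law. We deduce that no three geodesic rays from a vertex have the same direction, and that the set of directions with two rays depends on the vertex. This answers two questions of Basu and Mj in the planar case.

We also show that the bound they proposed for the number of rays in a direction fails for non-planar Cayley graphs, even when the boundary is a circle.
\end{abstract}

\maketitle

\section{Introduction}

First passage percolation, introduced by Hammersley and Welsh \cite{HW}, is a random perturbation of the metric of a graph $G=(V,E)$. The edges receive independent positive \textbf{weights} $\tau_e$ with a common law, and $T(x,y)$ is the infimum of the total weights of the paths from $x$ to $y$. A path attaining the infimum is a \textbf{geodesic}, and a \textbf{ray} is a one-way infinite path whose finite segments are geodesics. The study of infinite geodesics in Gromov hyperbolic graphs was begun by Benjamini and Tessera \cite{BT}, who proved that bi-infinite geodesics exist. Basu and Mj \cite{BM22,BM24} developed the theory for Cayley graphs of hyperbolic groups, under tail assumptions on the weights. They showed that for each \emph{fixed} point $\xi$ of the Gromov boundary there is almost surely a unique ray from each vertex to $\xi$, and that these rays coalesce. They also showed that uniqueness fails in a dense set of \emph{random} directions whenever the group is not virtually free.

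The metric $T$ has a boundary of its own, which records all directions simultaneously. Fix a vertex $o$ and associate to each $z\in V$ the function
\[ f_z(x)=T(x,z)-T(o,z). \]
Recall that the \textbf{horofunction compactification} is the closure of $\{f_z:z\in V\}$ under pointwise convergence, and that the \textbf{horofunction boundary} consists of the added points. It is the metric counterpart of the Martin boundary.

In this paper, we determine this boundary in the planar case. A \textbf{hyperbolic lattice} is the graph of a locally finite, edge-to-edge tiling of the Poincar\'e disc $\D$ by compact polygons that is invariant under a discrete cocompact group $\Gamma$ of isometries. Examples include the regular hyperbolic tilings, the standard Cayley graphs of hyperbolic surface groups and, more generally, all transitive, nonamenable, one-ended planar graphs (see \cite{BS}).

\begin{thm}[Identification of the horofunction boundary]\label{thm:main}
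Let $G$ be a hyperbolic lattice with i.i.d.\ weights whose law is a non-atomic measure on $(0,\infty)$. Then almost surely the limit
\[ b_\xi(x)=\lim_{z\to\xi}\big[T(x,z)-T(o,z)\big] \]
exists for every $\xi\in\partial\D$ and every $x\in V$, and $\xi\mapsto b_\xi$ is a homeomorphism from $\partial\D$ onto the horofunction boundary.
\end{thm}

No moment assumption is made. Some randomness is needed, since for constant weights the horofunction boundary is totally disconnected. The solvable Euclidean models also behave differently: there the Busemann function jumps at a dense set of directions \cite{JRS,RS}.

\subsection{Exceptional directions}
The \textbf{multiplicity} of a boundary point $\xi$ at a vertex $v$ is the number of rays from $v$ that converge to $\xi$. We write $\cE_v$ for the set of \textbf{exceptional directions}, whose multiplicity at $v$ is at least two. The \emph{no three geodesics} problem asks to show that in planar models the multiplicity never exceeds two. It was solved by Coupier \cite{C} for exponential last passage percolation, by Busani \cite{B} for the directed landscape, and recently for last passage percolation with general weights \cite{CGM}. Coupier, Flammant and Tran \cite{CFT} solved its analogue for the hyperbolic radial spanning tree.

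For a hyperbolic group whose boundary has topological dimension $d$, Basu and Mj \cite{BM24} proved that multiplicities are bounded and that some direction has multiplicity at least $d+1$. They ask whether $\cE_v$ is independent of $v$ \cite[Question 6.4]{BM26}, as it is in exponential last passage percolation \cite{JRS}, and whether all multiplicities are at most $d+1$ \cite[Question 6.5]{BM26}. They mention work in progress with Chawla on the planar case of the second question. Our next theorem answers both questions for hyperbolic lattices. Call a vertex $w$ a \textbf{fork} for $\xi$ if two rays from $w$ to $\xi$ have different first edges.

\begin{thm}[No three geodesics]\label{thm:n3g}
In the setting of Theorem \ref{thm:main}, the following hold almost surely.
\begin{enumerate}
\item Every $\xi\in\partial\D$ has multiplicity one or two at every vertex, and has at most one fork in the whole of $G$.
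\item Each set $\cE_v$ is countable and dense, but $\bigcap_{v\in V}\cE_v=\emptyset$.
\end{enumerate}
\end{thm}

Countability is a standard consequence of planarity, and density is due to \cite{BM24} under the assumptions made there. The theorem concerns rays from a common vertex, and we do not bound the number of disjoint rays to $\xi$ with different starting points. In fact, coalescence fails much more often than uniqueness does.

\begin{cor}[Failure of coalescence]\label{cor:coal}
In the setting of Theorem \ref{thm:main}, almost surely every open arc of $\partial\D$ contains uncountably many points that are the limit of two disjoint rays.
\end{cor}

\subsection{The role of planarity}
For general Cayley graphs, the answer to \cite[Question 6.5]{BM26} is negative. Indeed, no bound in terms of the topology of the boundary is possible.

\begin{thm}[Large multiplicities without planarity]\label{thm:example}
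For every $k\geq3$ there is a Cayley graph of a hyperbolic group with boundary a circle such that, for i.i.d.\ weights uniform on $[1,2]$, some direction has multiplicity at least $k$ at the identity with positive probability.
\end{thm}

\subsection{Path hitting}
Our starting point is the argument by which Hutchcroft and Peres \cite{HP}, building on \cite{AHNR}, identified the Poisson boundary of a planar graph. A path converging to $\xi$ is completed to a barrier by an auxiliary path with a different limit. Every vertex is then on the barrier or cut off from one of the two sides of $\xi$. A random walk that travels from near $\xi$ to that side is unlikely to meet the auxiliary path, and so it hits the original one. Optional stopping then transfers a bound on a harmonic function from the path to the starting vertex.

With geodesics in place of walks, and the triangle inequality in place of optional stopping, this argument gives Proposition \ref{prop:hit}. It reduces Theorem \ref{thm:main} to the equality of two one-sided limits, and shows that any jump between them is visible on the circle. Since we must treat every direction rather than almost every direction, two further steps are needed. A mass transport shows that jumps come in pairs of equal size, and we show that such a pair forces an exact tie between two bi-infinite geodesics.

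The mass transport principle is used as in Benjamini and Schramm \cite{BS}. The pairing step is a random version of the fact that a geodesic current on a closed surface can charge the geodesics with a given endpoint only through a closed geodesic (see \cite[Chapter 8]{M}), and the quantity $\Delta$ below is a cross-ratio of the kind used by Otal \cite{O}.

\section{Background}

\subsection{Notation}
Until Section \ref{sec:example}, $G$ is a hyperbolic lattice. We regard vertices as points and paths as curves in $\D$. Both $|x-y|$ and $\diam$ refer to the Euclidean metric, while $\|x\|$ is the graph distance from $o$ to $x$. The weight of a path $\pi$ is denoted $\tau(\pi)$. The open counterclockwise arc from $\xi$ to $\eta$ is $(\xi,\eta)$. We write $\zeta\downarrow\xi$ for convergence within $(\xi,-\xi)$, and $\zeta\uparrow\xi$ for convergence within $(-\xi,\xi)$. Finally, $\osc u=\sup u-\inf u$.

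We use the following standard consequences of cocompactness. Vertices and faces have bounded degree, and the graph metric is quasi-isometric to the hyperbolic metric. In particular, the edges at $x$ have Euclidean length at most $Ce^{-a\|x\|}$ for some constants $a,C>0$. By the hyperbolic isoperimetric inequality, a cycle of length $n$ encloses at most $Cn$ vertices. By Selberg's lemma, we may replace $\Gamma$ with a subgroup of finite index that preserves orientation and acts freely on $\D$.

\subsection{Regular environments}
We call a collection $\tau$ of positive weights \textbf{regular} if it has the following properties.
\begin{enumerate}
\item[(R1)] Balls of $T$ are finite, and any two vertices $x,y$ are joined by a unique geodesic $[x,y]$.
\item[(R2)] For every $\eps>0$, some finite set $K\subset V$ meets every geodesic of diameter at least $\eps$.
\item[(R3)] For every $\eps>0$ there is $\delta>0$ such that $|x-y|<\delta$ implies $\diam[x,y]<\eps$.
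\end{enumerate}
By (R2), every ray converges to a point of $\partial\D$. Moreover, (R1) and (R2) imply that
\begin{equation}\label{eq:limit}
\text{if $z_n\to\xi\in\partial\D$ and $[x,z_n]$ converges to a ray $\gamma$, then $\gamma$ converges to $\xi$.}
\end{equation}
Indeed, once $T(x,\gamma_k)$ exceeds the maximum of $T(x,\cdot)$ on $K$, the part of $[x,z_n]$ after $\gamma_k$ misses $K$, so that $|\gamma_k-\xi|\leq\eps$.

Properties of this kind are established in \cite{BM22,BM24} under tail assumptions. To remove those assumptions we combine path counting as in Kesten \cite{Ke}, circuits of light edges as in Cox and Durrett \cite{CD}, and the summation in Karlsson's lemma \cite{Ka}.

\begin{lem}\label{lem:animal}
For every $R\geq0$ and $\delta>0$ there is $p>0$ with the following property. Mark the edges independently, each with probability at most $p$. Then almost surely, for all large $n$, every connected set of $n$ vertices that meets $\{x:\|x\|\leq n\}$ has at most $\delta n$ vertices within graph distance $R$ of a marked edge.
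\end{lem}

\begin{proof}
There are at most $e^{Cn}$ such sets. Choose $A$ so that each vertex is within distance $R$ of at most $A$ edges, and each edge is within distance $R$ of at most $A$ vertices. If a set violates the conclusion, then at least $\delta n/A$ of the at most $An$ edges near it are marked. This has probability at most $2^{An}p^{\delta n/A}$, and Borel--Cantelli applies when $p$ is small.
\end{proof}

\begin{prop}\label{prop:regular}
In the setting of Theorem \ref{thm:main}, $\tau$ is almost surely regular. Moreover, there is a constant $M$ such that almost surely every finite set of vertices lies in the interior of a cycle whose edges all have weight at most $M$.
\end{prop}

\begin{proof}
In this proof $C$ denotes a finite random constant whose value may change. Apply Lemma \ref{lem:animal} with $R=0$ and $\delta=1/4$, marking the edges of sufficiently small weight. We find that a self-avoiding path $\pi$ containing a vertex $x$ has at most
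\begin{equation}\label{eq:kesten}
C\big(1+\|x\|+\tau(\pi)\big)
\end{equation}
vertices. Thus balls are finite and geodesics exist. They are unique because the law of the weights is non-atomic. This proves (R1).

Now let $R$ be the largest degree of a face. Choose $M$ so that Lemma \ref{lem:animal} applies with $\delta=1/2$ to the edges of weight greater than $M$, which we call heavy. Let $P$ be a finite connected set of vertices containing $o$. Starting from the faces incident to $P$, repeatedly add a face that shares a heavy edge with a face already present. At each stage, the vertices of these faces form a connected set, and all but $C|P|$ of them are within distance $R$ of a heavy edge. By the lemma, the process stops at a set $U$ of at most $C|P|$ faces. This set is connected in the dual graph. The edges separating it from the infinite component of its complement therefore form a cycle $\sigma$. This cycle has $P$ in its interior, has length at most $C|P|$, and has no heavy edges. This proves the second claim.

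Take $P$ to be the union of shortest paths in $G$ from $o$ to $x$ and to $y$. The parts of $[x,y]$ before its first visit and after its last visit to $\sigma$ are enclosed by $\sigma$, as is all of $[x,y]$ if there is no visit. These parts have at most $C|P|$ vertices. The remaining part has weight at most $\tau(\sigma)\leq CM|P|$ and starts within graph distance $C|P|$ of $o$. By \eqref{eq:kesten},
\begin{equation}\label{eq:length}
[x,y]\text{ has at most }C(1+\|x\|+\|y\|)\text{ edges, for all }x,y\in V.
\end{equation}

Index a geodesic $\gamma$ by an interval of $\Z$ so that $r=\|\gamma_0\|$ is minimal. Then \eqref{eq:length} gives $\|\gamma_n\|\geq\max\{r,|n|/C-1\}$. The Euclidean length of $\gamma$ is therefore at most
\[ C\sum_{n\in\Z}\exp\big(-a\max\{r,|n|/C-1\}\big), \]
which tends to zero as $r\to\infty$. This proves (R2). In the same way, \eqref{eq:length} provides $\kappa>0$ such that every ray $\gamma$ with limit $\xi$ satisfies $|\gamma_n-\xi|\leq e^{-\kappa n}$ for all large $n$.

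Suppose that (R3) fails. By (R2), there are $\xi\in\partial\D$ and $x_n,y_n\to\xi$ such that all the geodesics $[x_n,y_n]$ pass through one vertex $v$. Taking a subsequential limit and using \eqref{eq:limit}, we obtain a bi-infinite geodesic formed by two rays $\gamma,\gamma'$ from $v$ to $\xi$. Put
\[ \rho(x)=-\log|x-\xi|,\qquad s(x)=\frac{1-|x|}{|x-\xi|}\leq1. \]
In the hyperbolic metric, the gradient of $\rho$ has norm at most $s$, and $\log s$ is $2$-Lipschitz. Hence there is a constant $L$ with $|\rho(x)-\rho(y)|\leq Ls(x)$ for all adjacent $x,y$.

For large $N$, each level of $\rho$ in $[\kappa N/4,\kappa N]$ is crossed by both rays within their first $N$ steps. Among these steps, those starting from a vertex with $s<\eps:=\kappa/(8L)$ cross a set of levels of measure at most $\kappa N/4$. The other levels have measure at least $\kappa N/2$. Thus, for at least $\kappa N/(2L)$ indices $n<N$, there is $y\in\gamma'$ with
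\[ s(\gamma_n)\geq\eps,\qquad s(y)\geq\eps,\qquad|\rho(\gamma_n)-\rho(y)|\leq2L. \]
These inequalities bound $|\gamma_n-y|^2/((1-|\gamma_n|)(1-|y|))$, and hence bound the hyperbolic distance from $\gamma_n$ to $y$. Their graph distance is therefore at most some $R'$ independent of $N$.

For every integer $R'$ and rational $\delta>0$, Lemma \ref{lem:animal} applies to the edges of weight greater than some $M'=M'(R',\delta)$, and almost surely all these conclusions hold together. Taking $\delta<\kappa/(2L)$, we see that infinitely many $\gamma_n$ are joined to $\gamma'$ by a path of weight at most $R'M'$. This is impossible, since the $T$-distance from $\gamma_n$ to $\gamma'$ is $T(\gamma_n,v)$, which tends to infinity.
\end{proof}

\subsection{Horofunctions}
Let $\tau$ be regular. For $\xi\in\partial\D$, let $\cH(\xi)$ be the set of pointwise limits of $f_{z_n}$ over sequences $z_n\to\xi$. This set is nonempty by compactness. A diagonal argument shows that
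\begin{equation}\label{eq:closed}
\text{if $\xi_n\to\xi$, $g_n\in\cH(\xi_n)$ and $g_n\to g$, then $g\in\cH(\xi)$.}
\end{equation}
Each $f\in\cH(\xi)$ vanishes at $o$ and is \textbf{Lipschitz}, meaning that $|f(x)-f(y)|\leq T(x,y)$.

A path \textbf{descends} $f$ if at each step $f$ decreases by the weight of the edge crossed. Such a path is a geodesic. If $g$ is Lipschitz, then $g-f$ is non-decreasing and $g+f$ is non-increasing along every path that descends $f$. By \eqref{eq:limit}, for every $f\in\cH(\xi)$ and $x\in V$ there is a ray from $x$ to $\xi$ that descends $f$. Conversely, a ray $\gamma$ to $\xi$ descends any subsequential limit of $f_{\gamma_n}$.

The next lemma is a form of the path crossing argument of Alm and Wierman \cite{AW}; compare the Busemann measures of \cite{JRS}.

\begin{lem}\label{lem:onesided}
For every $\xi\in\partial\D$ there are $f_\xi^+,f_\xi^-\in\cH(\xi)$ such that any sequence $g_n\in\cH(\zeta_n)$ converges to $f_\xi^+$ if $\zeta_n\downarrow\xi$, and to $f_\xi^-$ if $\zeta_n\uparrow\xi$. The functions $u_\xi=f_\xi^+-f_\xi^-$ satisfy
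\begin{equation}\label{eq:jumps}
\sum_{\xi\in\partial\D}|u_\xi(x)-u_\xi(y)|\leq4T(x,y)\qquad\text{for all }x,y\in V.
\end{equation}
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_k$ be distinct points in cyclic order, let $g_i\in\cH(\xi_i)$, and put $a_i=g_i(x)-g_i(y)$. On a ray from $x$ that descends $g_i$ we have $T(x,\cdot)-T(y,\cdot)\leq a_i$. On a ray from $y$ that descends $g_j$ we have $T(x,\cdot)-T(y,\cdot)\geq a_j$.

Fix $t\notin\{a_1,\dots,a_k\}$. It follows that the points $\xi_i$ with $a_i<t$ are joined to $x$, and those with $a_i>t$ are joined to $y$, by two families of rays that do not meet each other. By planarity, no two points of the first kind interlace with two points of the second kind. Thus the cyclic sequence $(a_i)$ crosses $t$ at most twice. Integrating over $|t|\leq T(x,y)$ gives
\[ \sum_{i\in\Z/k\Z}|a_{i+1}-a_i|\leq4T(x,y). \]

Take $y=o$. If $\zeta_n\downarrow\xi$ and $g_n(x)$ had two limit points, we could choose a strictly monotone subsequence of $(\zeta_n)$ along which $g_n(x)$ oscillates, contradicting this bound. Interleaving sequences shows that the limit is always the same, and it lies in $\cH(\xi)$ by \eqref{eq:closed}. The same holds for $\zeta_n\uparrow\xi$. To obtain \eqref{eq:jumps}, apply the bound to points approaching each of finitely many $\xi$ from both sides.
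\end{proof}

In particular, the set of \textbf{jumps} $\Xi=\{\xi:u_\xi\not\equiv0\}$ is countable. Since $u_\xi(o)=0$, a point $\xi$ is a jump if and only if $u_\xi$ is non-constant.

The maps $(\tau,\xi)\mapsto f_\xi^\pm(x)$ are Borel, being iterated limits superior of $f_z(x)$. Sums over $\Xi$ are therefore measurable by the Lusin--Novikov theorem. The events below that assert the existence of certain paths or boundary points are analytic, and hence measurable after completion.

Let $\xi\neq\eta$, $f\in\cH(\xi)$ and $h\in\cH(\eta)$, and define
\[ m(f,h)=\inf_{x\in V}\big[f(x)+h(x)\big]. \]
An \textbf{axis} of $(f,h)$ is a bi-infinite path from $\eta$ to $\xi$ that descends $f$ and on which $f+h=m(f,h)$.

\begin{lem}\label{lem:axis}
The quantity $m(f,h)$ is finite and $(f,h)$ has an axis. For each $\eps>0$, the function $m$ is continuous on the set of pairs $(f,h)$ with $|\xi-\eta|>\eps$. If $w_n\to\eta$ and $f_{w_n}\to h$, then $f(w_n)-T(o,w_n)\to m(f,h)$.
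\end{lem}

\begin{proof}
Let $\eps<|\xi-\eta|$ and take $K$ from (R2). Whenever $|z-w|\geq\eps$, we have
\[ f_z(w)-T(o,w)=\min_V(f_z+f_w)=\min_K(f_z+f_w). \]
Taking limits first in $z$ and then in $w$ shows that $m(f,h)=\min_K(f+h)$, and gives all the claims except the existence of an axis. For this, start at a minimiser of $f+h$ and join a ray to $\xi$ descending $f$ with a ray to $\eta$ descending $h$. The function $f+h$ is non-increasing along both rays, and so remains minimal.
\end{proof}

\section{The Horofunction Boundary}

We begin with the metric version of the argument of \cite{HP}.

\begin{prop}[Path-hitting criterion for horofunctions]\label{prop:hit}
Let $\tau$ be regular and let $\xi\in\partial\D$.
\begin{enumerate}
\item If $\xi\notin\Xi$, then $\cH(\xi)$ has exactly one element.
\item If $t>\inf u_\xi$, then $\limsup_{x\to\zeta}u_\xi(x)\leq t$ for all $\zeta$ in some arc $(\xi,\alpha)$. If $t<\sup u_\xi$, then $\liminf_{x\to\zeta}u_\xi(x)\geq t$ for all $\zeta$ in some arc $(\beta,\xi)$.
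\end{enumerate}
\end{prop}

\begin{proof}
Let $f\in\cH(\xi)$ and $x_0\in V$, and let $\gamma$ be a ray from $x_0$ to $\xi$ that descends $f$. Let $Y$ be the Euclidean segment from $-\xi$ to $x_0$, stopped when it first meets $\gamma$. Together with the rest of $\gamma$, it forms a simple curve from $-\xi$ to $\xi$. This curve divides $\D$ into two components, $D^+$ bordering $(\xi,-\xi)$ and $D^-$ bordering $(-\xi,\xi)$. By (R3), there is an open Euclidean disc $N$ around $\xi$ such that geodesics with both endpoints in $N$ miss $Y$.

Let $x\in N\setminus D^-$ and $z\in N\cap D^-$ be vertices. Then $[x,z]$ must hit $\gamma$, say at the vertex $y$. Since $T(x_0,y)=f(x_0)-f(y)$, we have
\begin{align*}
T(x,z)&=T(x,y)+T(y,z)\\
&\geq f(x)-f(y)+T(x_0,z)-T(x_0,y)=f(x)-f(x_0)+T(x_0,z).
\end{align*}
Let $z$ tend to a point $\zeta\in N\cap(-\xi,\xi)$, and then let $\zeta\uparrow\xi$. This proves the first of the following inequalities, and the second is symmetric:
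\begin{align}
(f-f_\xi^-)(x)&\leq(f-f_\xi^-)(x_0)&&\text{for all vertices }x\in N\setminus D^-,\label{eq:hit1}\\
(f-f_\xi^+)(x)&\leq(f-f_\xi^+)(x_0)&&\text{for all vertices }x\in N\setminus D^+.\label{eq:hit2}
\end{align}

Suppose that $f_\xi^+=f_\xi^-=g$. Every vertex $x\in N$ satisfies one of the two inequalities, so $(f-g)(x)\leq(f-g)(x_0)$ throughout $N$. From any vertex $x_1$, a ray to $\xi$ descending $g$ eventually enters $N$, and $f-g$ is non-decreasing along it. Hence $(f-g)(x_1)\leq(f-g)(x_0)$. As $x_0$ and $x_1$ were arbitrary, $f-g$ is constant, and so $f=g$. This proves (1).

For (2), apply \eqref{eq:hit1} with $f=f_\xi^+$ and $u_\xi(x_0)<t$, and apply \eqref{eq:hit2} with $f=f_\xi^-$ and $u_\xi(x_0)>t$.
\end{proof}

It remains to show that there are no jumps. For distinct $\xi,\eta\in\partial\D$, define
\[ \Delta(\xi,\eta)=m(f_\xi^+,f_\eta^+)+m(f_\xi^-,f_\eta^-)-m(f_\xi^+,f_\eta^-)-m(f_\xi^-,f_\eta^+). \]
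This quantity is finite and symmetric, and it vanishes unless both points are jumps.

\begin{lem}[Pairing of jumps]\label{lem:pair}
Almost surely, for every $\xi\in\Xi$ there is $\eta\in\Xi\setminus\{\xi\}$ such that $\osc u_\xi=\Delta(\xi,\eta)=\osc u_\eta$.
\end{lem}

\begin{proof}
Consider the set of levels
\[ \cL=\{(\xi,t):\xi\in\Xi,\ \inf u_\xi<t<\sup u_\xi\}, \]
and let $\lambda$ be counting measure in $\xi$ times Lebesgue measure in $t$. If $\tau$ and $\xi$ are both moved by an element of $\Gamma$, then $u_\xi$ is moved with them, up to an additive constant. Shifting $t$ by this constant gives an action of $\Gamma$ on the triples $(\tau,\xi,t)$ that preserves the measure $\mathbb P(d\tau)\,\lambda(d\xi,dt)$.

Let $M$ be as in Proposition \ref{prop:regular}. Let $S(\xi,t)$ be the set of edges of weight at most $M$ that join $\{u_\xi\leq t\}$ to $\{u_\xi>t\}$. By \eqref{eq:jumps},
\begin{equation}\label{eq:intensity}
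\lambda\{(\xi,t):e\in S(\xi,t)\}\leq4M\qquad\text{for every }e\in E.
\end{equation}
On the other hand, $S(\xi,t)$ is infinite for every $(\xi,t)\in\cL$. Indeed, the set $\{u_\xi<t\}$ contains a ray descending $f_\xi^+$, and $\{u_\xi>t\}$ contains a ray descending $f_\xi^-$. Every cycle that surrounds the two starting points meets both rays, and Proposition \ref{prop:regular} provides infinitely many disjoint such cycles with all weights at most $M$.

Suppose that $\Phi(\tau,\xi,t)\in\D$ is a measurable $\Gamma$-equivariant map, defined on an invariant set of levels $\cL'\subseteq\cL$. We claim that
\begin{equation}\label{eq:mtp}
\lambda(\cL')=0\quad\text{almost surely.}
\end{equation}
Let $F\subset\D$ be a Borel fundamental domain for $\Gamma$, and let $E_0$ be a finite set containing one edge from each orbit. By invariance and \eqref{eq:intensity},
\begin{align*}
\E\int_{\cL'}\one(\Phi\in F)\,|S|\,d\lambda
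&=\sum_{e\in E_0}\sum_{g\in\Gamma}\E\int_{\cL'}\one(\Phi\in F,\ ge\in S)\,d\lambda\\
&=\sum_{e\in E_0}\sum_{g\in\Gamma}\E\int_{\cL'}\one(\Phi\in g^{-1}F,\ e\in S)\,d\lambda\leq4M|E_0|.
\end{align*}
Since $|S|=\infty$, we have $\lambda(\Phi\in F)=0$ almost surely. The same holds for each translate of $F$, which proves \eqref{eq:mtp}.

For $(\xi,t)\in\cL$, let $(\xi,\alpha_t)$ and $(\beta_t,\xi)$ be the maximal arcs with the properties in Proposition \ref{prop:hit}(2). Applying that proposition to a larger and to a smaller level shows that neither arc is all of $\partial\D\setminus\{\xi\}$. Thus $\alpha_t,\beta_t\neq\xi$, and both points move monotonically with $t$.

Fix a rational $q$, and let $\cL'$ be the set of $(\xi,t)\in\cL$ such that $(\xi,t+q)\in\cL$ and $\alpha_t\neq\beta_{t+q}$. On this set we may take $\Phi$ to be the centre of the ideal triangle with vertices $\xi$, $\alpha_t$ and $\beta_{t+q}$. By \eqref{eq:mtp}, the following holds almost surely for every $\xi\in\Xi$: for almost every level $t$, we have $\alpha_t=\beta_{t+q}$ for all rational $q$ for which $t+q$ is a level. Fixing one such $t$, we see that the monotone function $\beta$ is constant on a dense set, and hence is equal to a constant $\eta\neq\xi$. It follows that $\alpha_t=\eta$ for almost every $t$.

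Letting $t$ tend to the ends of its range, we deduce that as $x\to\zeta$, the value $u_\xi(x)$ tends to $\inf u_\xi$ if $\zeta\in(\xi,\eta)$ and to $\sup u_\xi$ if $\zeta\in(\eta,\xi)$. By Lemma \ref{lem:axis}, every $h\in\cH(\zeta)$ satisfies
\[
m(f_\xi^+,h)-m(f_\xi^-,h)=\begin{cases}\inf u_\xi&\text{if }\zeta\in(\xi,\eta),\\ \sup u_\xi&\text{if }\zeta\in(\eta,\xi).\end{cases}
\]
In particular, both values are finite. Taking one-sided limits in $\zeta$ gives
\begin{equation}\label{eq:partner}
\Delta(\xi,\eta)=\osc u_\xi,\qquad\Delta(\xi,\zeta)=0\quad\text{for }\zeta\notin\{\xi,\eta\}.
\end{equation}
Since $\Delta(\eta,\xi)>0$, the point $\eta$ is a jump. Applying \eqref{eq:partner} to this jump shows that $\Delta(\eta,\xi)=\osc u_\eta$.
\end{proof}

We next describe the effect of changing a single weight.

\begin{lem}\label{lem:tie}
Let $\tau$ and $\tau'$ be regular and agree except at one edge $e$, where $\tau_e<\tau'_e$.
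\begin{enumerate}
\item The set $\Xi$ is the same for $\tau$ and $\tau'$.
\item Let $\xi\neq\eta$. If some axis of $(f_\xi^+,f_\eta^+)$ avoids $e$ in the environment $\tau$, then every axis of $(f_\xi^+,f_\eta^+)$ avoids $e$ in the environment $\tau'$.
\item Let $w\in V$, and suppose that $\xi\notin\Xi$. If some $\tau$-ray from $w$ to $\xi$ avoids $e$, then every $\tau'$-ray from $w$ to $\xi$ avoids $e$.
\end{enumerate}
\end{lem}

\begin{proof}
By (R3), the $\tau$-geodesics between vertices near $\xi$ avoid $e$, so the two metrics agree on a neighbourhood of $\xi$. On this neighbourhood, each of $f_\xi^+$ and $f_\xi^-$ changes only by an additive constant when $\tau$ is replaced by $\tau'$. From every vertex there is a ray to $\xi$ along which $u_\xi$ is non-increasing, and another along which it is non-decreasing. Thus $u_\xi$ is constant if and only if it is constant near $\xi$. This proves (1).

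Let $f,h$ be the functions $f_\xi^+,f_\eta^+$ for $\tau$. Let $f',h'$ be the corresponding functions for $\tau'$, with constants added so that $f'=f$ near $\xi$ and $h'=h$ near $\eta$. This does not change their axes. Write $m=\min(f+h)$ and $m'=\min(f'+h')$. If $\ell$ is a $\tau$-axis avoiding $e$, then for large $n$,
\[ m'\leq h'(\ell_{-n})+\tau'(\ell[-n,n])+f'(\ell_n)=h(\ell_{-n})+\tau(\ell[-n,n])+f(\ell_n)=m. \]
If some $\tau'$-axis contained $e$, the same computation with the environments exchanged would give $m\leq m'-(\tau'_e-\tau_e)$, a contradiction. This proves (2).

In (3), Proposition \ref{prop:hit}(1) shows that all $\tau$-rays to $\xi$ descend $f$ and all $\tau'$-rays to $\xi$ descend $f'$. A $\tau$-ray $\gamma$ from $w$ to $\xi$ that avoids $e$ gives
\[ f'(w)\leq\tau'(\gamma[0,n])+f'(\gamma_n)=f(w) \]
for large $n$. A $\tau'$-ray from $w$ to $\xi$ through $e$ would similarly give $f(w)\leq f'(w)-(\tau'_e-\tau_e)$, which is again a contradiction.
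\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an edge $e$ and condition on all the other weights. For almost every value of $\tau_e$ the environment is regular, and by Lemma \ref{lem:tie}(1) the countable set $\Xi$ is the same for all such values. By Lemma \ref{lem:tie}(2), for each pair of distinct $\xi,\eta\in\Xi$ there is at most one such value for which $(f_\xi^+,f_\eta^+)$ has both an axis through $e$ and an axis avoiding $e$. The law of $\tau_e$ is non-atomic and $E$ is countable. Hence, almost surely,
\begin{equation}\label{eq:unique}
\text{for all distinct $\xi,\eta\in\Xi$, all axes of $(f_\xi^+,f_\eta^+)$ have the same edges.}
\end{equation}

Suppose that $\Xi\neq\emptyset$, and take $\xi,\eta$ as in Lemma \ref{lem:pair}. Write $f^\pm=f_\xi^\pm$, $h^\pm=f_\eta^\pm$ and $\Delta=\Delta(\xi,\eta)>0$. Let $\ell$ be an axis of $(f^+,h^-)$ and let $\ell'$ be an axis of $(f^-,h^+)$. For any vertices $x\in\ell$ and $y\in\ell'$, we have
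\[ A:=m(f^+,h^-)+m(f^-,h^+)=(f^++h^-)(x)+(f^-+h^+)(y). \]
By definition, $A+\Delta=m(f^+,h^+)+m(f^-,h^-)$. Bounding these two minima by values at $x$ and $y$, in either order, we obtain
\begin{align*}
A+\Delta&\leq(f^++h^+)(x)+(f^-+h^-)(y)=A+u_\eta(x)-u_\eta(y),\\
A+\Delta&\leq(f^++h^+)(y)+(f^-+h^-)(x)=A+u_\xi(y)-u_\xi(x).
\end{align*}
Since $\osc u_\xi=\osc u_\eta=\Delta$, both inequalities are equalities. Thus $x\neq y$, and both $x$ and $y$ minimise $f^++h^+$. Now $\ell$ descends $f^+$, and the reversal of $\ell'$ descends $h^+$. As $f^++h^+$ is minimal along both paths, $\ell$ and $\ell'$ are disjoint axes of $(f^+,h^+)$. This contradicts \eqref{eq:unique}.

We conclude that $\Xi=\emptyset$ almost surely. By Proposition \ref{prop:hit}(1), each $\cH(\xi)$ consists of a single function $b_\xi$, and so $f_z\to b_\xi$ as $z\to\xi$. The functions $b_\xi$ are unbounded below, while each $f_z$ is bounded below. Hence the horofunction boundary is exactly $\{b_\xi:\xi\in\partial\D\}$. The map $\xi\mapsto b_\xi$ is continuous by \eqref{eq:closed}. It is injective because $b_\xi+b_\eta$ is bounded below for $\xi\neq\eta$, by Lemma \ref{lem:axis}. Since $\partial\D$ is compact, the map is a homeomorphism.
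\end{proof}

\section{Multiplicities of Directions}

In this section we deduce Theorem \ref{thm:n3g} and Corollary \ref{cor:coal}. We first record the topological facts about $\cE_v$.

\begin{lem}\label{lem:countable}
If $\tau$ is regular, then $\cE_v$ is countable and dense for every $v\in V$.
\end{lem}

\begin{proof}
By (R1), two distinct rays from $v$ share an initial segment and are disjoint afterwards. Let $y$ and $y'$ be their first vertices after this segment. Consider the tails from $y$ onwards of all rays from $v$ through $y$, and similarly for $y'$. These form two disjoint trees. If three boundary points were each the limit of a ray in both trees, then the two trees and the exterior of $\D$ would contain a planar drawing of $K_{3,3}$. Thus each pair $y,y'$ accounts for at most two points of $\cE_v$.

Suppose that an open arc is disjoint from $\cE_v$. By \eqref{eq:limit}, the map sending a point of this arc to its unique ray from $v$ is continuous. The space of paths is totally disconnected, so this map is constant, which is absurd.
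\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:n3g}]
Fix vertices $w,w'$, possibly equal, and an edge $e$. We claim that almost surely no $\xi$ has both of the following properties.
\begin{enumerate}
\item[(a)] Two distinct rays from $w$ to $\xi$ avoid $e$.
\item[(b)] Some ray from $w'$ to $\xi$ contains $e$, and another avoids $e$.
\end{enumerate}
Condition on the weights of the edges other than $e$. Let $I$ be the set of values of $\tau_e$ for which the environment is regular and has no jumps; almost surely $I$ has full measure. Choose a countable set $I_0\subseteq I$ such that every element of $I$ is less than or equal to an element of $I_0$. Let $Z$ be the union of the sets $\cE_w$ over the environments with $\tau_e\in I_0$. By Lemma \ref{lem:countable}, $Z$ is countable.

A ray that avoids $e$ remains a ray when $\tau_e$ is increased. Hence, for any value in $I$, every $\xi$ satisfying (a) belongs to $Z$. By Lemma \ref{lem:tie}(3), each $\xi\in Z$ satisfies (b) for at most one value in $I$. The claim follows because the law of $\tau_e$ is non-atomic, and it holds almost surely for all $w,w',e$ at once.

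If three rays from a vertex $w$ to $\xi$ had distinct first edges, then (a) and (b) would hold with $w'=w$ and $e$ one of these edges. Suppose next that $\xi$ has two forks $w\neq w'$, labelled so that $b_\xi(w')\geq b_\xi(w)$. Let $e$ be the first edge of a ray from $w'$ to $\xi$, so that (b) holds. Rays from $w$ to $\xi$ descend $b_\xi$ and therefore never visit $w'$, so (a) holds too. Both situations are thus excluded.

Each $\xi$ therefore has at most one fork, and rays to $\xi$ leave it by exactly two edges. At every other vertex, the next edge of a ray to $\xi$ is determined. A ray visits the fork at most once, and (1) follows.

If $\xi$ has no fork, then it belongs to no $\cE_v$. If it has a fork $w$, then $\xi\notin\cE_v$ whenever $b_\xi(v)<b_\xi(w)$, and such vertices $v$ exist. Together with Lemma \ref{lem:countable}, this proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coal}]
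Given an open arc, Theorem \ref{thm:main} provides a vertex $x$ for which $\xi\mapsto b_\xi(x)$ is continuous and non-constant on the arc. This function takes uncountably many values there. If a ray from $x$ to $\xi$ meets a ray from $o$ to $\xi$ at a vertex $z$, then $b_\xi(x)=T(x,z)-T(o,z)$. Only countably many values have this form.
\end{proof}

\section{A Non-Planar Example}\label{sec:example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $N$ be large, and let
\[ W=\big\langle s_i,\ i\in\Z/3N\Z\ \big|\ s_i^2=(s_is_{i+1})^2=1\big\rangle \]
be the reflection group of a right-angled hyperbolic $3N$-gon. Its Cayley graph $X$ is the adjacency graph of the tiles of the corresponding tiling. The group $W\times\Z/k\Z$ is hyperbolic, and its boundary is a circle. We generate it by the $s_i$ and the non-zero elements of $\Z/k\Z$. The Cayley graph consists of $k$ copies of $X$, in which any two copies of a vertex are joined by an edge that we call a rung.

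The generators $s_{3j}$ span an $N$-regular tree in $X$. Let $x_0=1,x_1,\dots$ be a non-backtracking path in this tree. We claim that, for $n<m$, any path in $X$ from $x_n$ to $x_m$ with no interior vertex in $\{x_j:j\geq0\}$ has length at least $2(m-n)-1$.

Let $H_j$ be the half-plane containing the tile $x_j$ that is bounded by the line through its common side with $x_{j-1}$. Lines through non-adjacent sides of a right-angled polygon are disjoint, so these half-planes are nested. The path must enter $H_{n+1},\dots,H_m$ in order, and each step crosses one line of the tiling. The tiles with a side on the line through the $i$th side of a tile $x$ are those of $x\langle s_{i-1},s_i,s_{i+1}\rangle$. For distinct multiples $i$ of $3$, these subgroups have disjoint sets of Coxeter generators and so intersect trivially. Thus $x_j$ is the only tile with sides on both $\partial H_j$ and $\partial H_{j+1}$. The first entries into consecutive half-planes are therefore at least two steps apart, proving the claim.

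Let $r_0=0$, and for $i\neq0$ let $r_i$ be the weight of the rung from $(x_0,0)$ to $(x_0,i)$. Let $S_i(n)$ be the weight of the path $(x_0,i),\dots,(x_n,i)$. With positive probability, the path $(x_n)$ can be chosen so that for all $i$ and all $n\geq1$,
\begin{equation}\label{eq:ladder}
r_i\leq1.1,\qquad|S_i(n)-1.2n|\leq0.1,\qquad\text{all rungs over $x_n$ weigh at least }1.5.
\end{equation}
To see this, condition on the first requirement and explore the tree from its root, which we declare accepted. Accept a child of an accepted vertex $x_n$ if all rungs over the child weigh at least $1.5$ and, for every $i$, the edge leading to it in copy $i$ has weight in $[1.1,1.2]$ when $S_i(n)\geq1.2n$, and in $[1.2,1.3]$ otherwise. Given the past, children are accepted independently with probability $p=10^{-k}2^{-k(k-1)/2}$. This branching process survives with positive probability once $(N-1)p>1$.

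Assume \eqref{eq:ladder}. On $\Lambda=\{x_n:n\geq0\}\times\Z/k\Z$, define $\phi(x_n,i)=r_i+S_i(n)$. Then
\begin{equation}\label{eq:phi}
|\phi(x_n,i)-\phi(x_m,j)|\leq1.2|n-m|+0.2+1.1\cdot\one(i\neq j).
\end{equation}
Along an edge with both endpoints in $\Lambda$, the function $\phi$ changes by at most the weight of the edge. This holds by definition within each copy, by \eqref{eq:ladder} and \eqref{eq:phi} for the rungs over $x_n$ with $n\geq1$, and because $r_i\in[1,1.1]$ for $i\neq0$ for the rungs over $x_0$.

Now consider a path from $(x_n,i)$ to $(x_m,j)$ with at least two edges and no interior vertex in $\Lambda$. Projecting it to $X$ and using the claim, we see that its weight is at least
\[ \max\{2,\,2|n-m|-1\}+\one(i\neq j), \]
which exceeds the right side of \eqref{eq:phi}. Splitting an arbitrary path at its visits to $\Lambda$ gives $T((x_0,0),(x_n,i))\geq\phi(x_n,i)$. Equality is attained by the path that moves at once to copy $i$ and then follows $(x_n)$ in that copy. We obtain $k$ distinct rays from the identity. They stay at bounded distance from one another, and so converge to the same point of the Gromov boundary.
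\end{proof}

\end{document}
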